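# Non-ambiguous trees: singularities and asymptotic enumeration in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-ambiguous trees of dimension $(d,1)$ are counted by a non-linear partial differential equation, which has been solved only for $d=2$. For every $d$, we determine the singularities of its solution along the critical hypersurface, and we prove that this hypersurface is analytic. We deduce an asymptotic formula for the number of trees of given geometric size, with one weight for each branch of the root, and a limit law for the lengths of these branches.

**Résumé.** Pour tout $d$, nous déterminons les singularités dominantes de la série génératrice des arbres non ambigus de dimension $(d,1)$. Il en résulte une formule asymptotique pondérée, ainsi qu'une loi limite pour les branches de la racine.

## Introduction

Non-ambiguous trees (NATs) are due to Aval, Boussicault, Bouvel and Silimbani [1]. This article deals with their higher-dimensional versions, defined by Aval, Boussicault, Delcroix-Oger, Hivert and Laborde-Zubieta [2].

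In the plane, NATs are the tree-like tableaux [3] of rectangular shape. They are equinumerous with the permutations whose excedances form an initial interval, which were counted by Ehrenborg and Steingrímsson [7] and by Clark and Ehrenborg [5]. With a weight on each branch of the root, their generating function is [2]
$$
\frac{e^{\alpha_1x_1+\alpha_2x_2}}{\bigl(1-(e^{x_1}-1)(e^{x_2}-1)\bigr)^{\alpha_1+\alpha_2}},\tag{1}
$$
and the enumeration theorem of [2] gives the coefficients of this series. For $\alpha_1=\alpha_2=1$, their asymptotics were found near the diagonal by de Andrade, Lundberg and Nagle [6], and in all interior directions by Khera, Lundberg and Melczer [12].

For NATs of dimension $(d,k)$, the paper [2] gives a differential equation, which it leaves unsolved when $d\ge3$ and $k<d$. As far as we know, no asymptotic formula has been obtained in any of these cases. We treat the dimension $(d,1)$, that is, trees in $\mathbb Z^d$ whose edges are segments, for every $d$. The article is organised as follows.

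In Section 1, we derive a differential inequality from the insertion of a leaf. It gives the rate at which the generating function blows up (Proposition 1.5).

In Section 2, we show that the shape of (1) persists near the critical hypersurface in every dimension, the exponent becoming $(\alpha_1+\dots+\alpha_d)/(d-1)$ (Theorem 2.1). Two ideas are borrowed. Rescaling at a boundary point comes from the work of Caffarelli and Friedman on wave equations [4]. Taking the reciprocal of the solution as a variable is classical for ordinary differential equations; see Filipuk and Halburd [8]. Kichenassamy and Littman [13] construct solutions of wave equations that blow up on a prescribed analytic hypersurface. Here the solution is prescribed, and the analyticity of the hypersurface has to be proved.

Section 3 contains our main result (Theorem 3.1). The weighted number of NATs with $n_i$ vertices of direction $i$ is asymptotic to
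$$
C\;n_1!\cdots n_d!\;\rho_1^{-n_1}\cdots\rho_d^{-n_d}\;m^{\frac{\alpha_1+\dots+\alpha_d}{d-1}-\frac{d+1}{2}},\qquad m=n_1+\dots+n_d,
$$
uniformly when the proportions $n_i/m$ stay away from $0$. The quantities $\rho$ and $C$ depend on these proportions and are expressed through a single analytic function $\Lambda$. We do not obtain a closed form for $\Lambda$ when $d\geq 3$, and we do not treat $2\le k<d$.

## 1. Non-ambiguous trees of dimension $(d,1)$

### 1.1. Definitions

We fix $d\ge2$ and set $\gamma=1/(d-1)$, so that $d\gamma=\gamma+1$. Products, exponentials and logarithms of vectors are taken coordinatewise. We write $\mathbf 1=(1,\dots,1)$, $|n|=\sum n_i$, $n!=\prod n_i!$ and $x^n=\prod x_i^{n_i}$. The canonical basis is $(e_i)$, and $\|\cdot\|$ is the maximum norm. For a complex vector, $x^+=(|x_1|,\dots,|x_d|)$. The notation $F\ll G$ means coefficientwise inequality, and $f\asymp g$ means that $f/g$ lies between two positive constants.

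**Definition 1.1** ([2]). A *NAT of dimension $(d,1)$* and of size $n\in\mathbb N^d$ is a rooted tree such that:

- each non-root vertex has a direction in $\{1,\dots,d\}$, and siblings have distinct directions;
- the vertices of direction $i$ are labelled bijectively by $1,\dots,n_i$;
- if $U$ is an ancestor of $V$ with the same direction, then $U$ has the greater label.

Its geometric size is $(n_1+1)\times\dots\times(n_d+1)$.

The *$i$-th branch* of a NAT $T$ is the longest path from the root using only direction $i$. We denote its number of edges by $\ell_i(T)$. We set
$$
a_\alpha(n)=\sum_{T\text{ of size }n}\ \prod_i\alpha_i^{\ell_i(T)},\qquad N^{(\alpha)}(x)=\sum_n a_\alpha(n)\frac{x^n}{n!},
$$
and write $a(n)$ and $N$ when $\alpha=\mathbf 1$. For $d=2$, the series $N^{(\alpha)}$ is (1).

### 1.2. Differential equations and inequalities

Let $A_i$ be the series of NATs whose root has no child of direction other than $i$. Any NAT is obtained by merging the roots of $d$ such trees and shuffling the labels in each direction. In a tree counted by $A_i$, the child of the root, if it exists, has the largest label of direction $i$, and deleting the root leaves an arbitrary NAT. This gives the equation of [2], in the form
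$$
\partial_iA_i=N=A_1\cdots A_d,\qquad A_i|_{x_i=0}=1.\tag{2}
$$

**Lemma 1.2.** *Let $L_i=\int_0^{x_i}\prod_{j\ne i}A_j\,dx_i$. Then $x_i\ll L_i$, $A_i=e^{L_i}$ and $N^{(\alpha)}=\exp\bigl(\sum_i\alpha_iL_i\bigr)$.*

*Proof.* Each $A_j$ has constant term $1$, which gives the first claim. Let $F_i$ be the weighted version of $A_i$. The decomposition above gives $N^{(\alpha)}=\prod F_i$ and $\partial_iF_i=\alpha_iF_i\prod_{j\ne i}A_j$, with $F_i=1$ at $x_i=0$. Hence $F_i=e^{\alpha_iL_i}$. ∎

Let $E=\sum_l x_l\partial_l$ be the Euler operator.

**Lemma 1.3.** *We have $x_iN\ll EA_i\ll(1+x_i)N$.*

*Proof.* In a NAT of size $n$, exactly $|n|+1-n_i$ vertices have no child of direction $i$. Attach to one of them a leaf of direction $i$ with label $1$, and increase the other labels of that direction by $1$. This operation is injective, so $(|n|+1-n_i)\,a(n)\le a(n+e_i)$. Therefore
$$
0\ll\sum_{l\ne i}x_l\partial_lA_i=\sum_n(|n|-n_i)\,a(n)\frac{x^{n+e_i}}{(n+e_i)!}\ll N .
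$$
It remains to add $x_i\partial_iA_i=x_iN$. ∎

### 1.3. The domain of convergence

**Definition 1.4.** For $s\in\mathbb R^d$ and $x\in(0,\infty)^d$, let
$$
\Lambda(s)=\limsup_{m\to\infty}\frac1m\log\sum_{|n|=m}\frac{a(n)}{n!}e^{n\cdot s},\qquad \delta(x)=-\Lambda(\log x).
$$
We set $\Omega=\{\delta>0\}$ and call $\Sigma=\{\delta=0\}$ the *critical hypersurface*.

The series $N$ converges where $\delta>0$ and diverges where $\delta<0$. There are at most $2^{d(m+1)}$ shapes with $m+1$ vertices, each with at most $n!$ labellings, so $\Lambda<\infty$. Keeping only two directions and using (1), we get
$$
(e^{x_i}-1)(e^{x_j}-1)<1\qquad(x\in\Omega,\ i\ne j),\tag{3}
$$
so $N$ diverges far out on each positive ray, and $\Lambda>-\infty$. By its definition, $\Lambda$ is convex and non-decreasing in each variable, and $\Lambda(s+t\mathbf 1)=\Lambda(s)+t$. Thus $\delta$ is continuous, and $\delta(e^tx)=\delta(x)-t$ for real $t$.

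Since $0\ll L_i\ll A_i\ll N$, all our series are holomorphic on
$$
\mathcal D=\{x\in(\mathbb C^*)^d: x^+\in\Omega\}.
$$
In logarithmic coordinates $\mathcal D$ is convex, and a *ball* will mean a small Euclidean ball in these coordinates. A ball meets $\mathcal D$ in a connected set. If two balls centred in $\overline{\mathcal D}$ intersect, their intersection meets $\mathcal D$. Holomorphic extensions from $\mathcal D$ to such balls therefore glue together.

**Proposition 1.5.** *For each compact $K\subset(0,\infty)^d$, we have $A_i\asymp\delta^{-\gamma}$ on $K\cap\Omega$.*

*Proof.* Enlarging $K$, we may assume that it contains $e^tx$ whenever $x\in K$ and $0\le t\le\delta(x)$. For $x\in K\cap\Omega$, the point $e^{-1}x$ stays in a compact subset of $\Omega$. Lemma 1.3 then gives
$$
A_i(x)\asymp1+\int_{-1}^0N(e^tx)\,dt .
$$
So the $A_i$ are comparable with each other, and $EA_i\asymp N\asymp A_i^d$. This reads $-E(A_i^{1-d})\asymp1$. The result follows by integrating along the ray from $x$ to $\rho=e^{\delta(x)}x$, provided that $A_i$ tends to infinity at $\rho$.

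Suppose it does not. By comparability and monotone convergence, all the $A_j(\rho)$ are finite. Let $S_m(t)$ be the sum of the terms of degree at most $m$ of $\sum_jA_j(e^t\rho)$. Truncating Lemma 1.3 gives $S_m'\le CS_m^d$ on $[0,1]$, with $C$ independent of $m$. Hence
$$
S_m(t)^{1-d}\ge\Bigl(\sum_jA_j(\rho)\Bigr)^{1-d}-(d-1)Ct .
$$
For small $t>0$, the $S_m(t)$ are thus bounded. So $N(e^t\rho)$ converges, although $\delta(e^t\rho)=-t<0$, a contradiction. ∎

## 2. Singularities of the generating function

The goal of this section is the following analogue of (1).

**Theorem 2.1.** *The function $\Lambda$ is real analytic. For $\rho\in\Sigma$, set*
$$
\theta=\nabla\Lambda(\log\rho),\qquad H=\bigl(\partial_i\partial_j\Lambda(\log\rho)\bigr)_{1\le i,j<d},\qquad c_i=\frac{\rho_i}{\theta_i}\Bigl(\gamma\prod_{j=1}^d\frac{\theta_j}{\rho_j}\Bigr)^{\gamma}.
$$

**(a)** *There are functions $h_i$, holomorphic near $(\rho,0)\in\mathbb C^d\times\mathbb C$, with $h_i(\rho,0)=\log c_i$, such that for all $\alpha$ and all $x\in\Omega$ near $\rho$,*
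$$
N^{(\alpha)}(x)=\frac{\exp\bigl(\sum_i\alpha_i\,h_i(x,\delta(x)^\gamma)\bigr)}{\delta(x)^{\gamma|\alpha|}}.\tag{4}
$$

**(b)** *The $L_i$, and hence $N^{(\alpha)}$, extend holomorphically near every point $x^*\ne\rho$ such that $(x^*)^+=\rho$.*

**(c)** *The matrix $H$ is positive definite, and $\rho\mapsto\theta$ is an analytic diffeomorphism from $\Sigma$ onto the open simplex $\Delta=\{\theta\in(0,\infty)^d:|\theta|=1\}$.*

By Lemma 1.2, Equation (4) amounts to $L_i=-\gamma\log\delta+h_i(x,\delta^\gamma)$. Throughout the proof, we fix $\rho\in\Sigma$.

### 2.1. Rescaling at a critical point

For $\lambda>0$, let $A_i^\lambda(z)=\lambda^\gamma A_i(\rho+\lambda z)$. These functions satisfy $\partial_iA_i^\lambda=\prod_jA_j^\lambda$.

**Proposition 2.2.** *There is $\nu\in(0,\infty)^d$ such that $\delta(\rho+z)=-\nu\cdot z+o(\|z\|)$ for real $z\to0$. As $\lambda\to0$,*
$$
A_i^\lambda(z)\longrightarrow\frac{(\gamma\nu_1\cdots\nu_d)^\gamma}{\nu_i}\,(-\nu\cdot z)^{-\gamma}\tag{5}
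$$
*locally uniformly on $\mathcal H=\{z\in\mathbb C^d:\operatorname{Re}\nu\cdot z<0\}$.*

*Proof.* Since $\Lambda$ is finite and convex, the limit $D(z)=\lim_{\lambda\to0^+}\delta(\rho+\lambda z)/\lambda$ exists locally uniformly on $\mathbb R^d$. The function $D$ is concave and positively homogeneous, hence superadditive. It is non-increasing in each variable, and $D(z+t\rho)=D(z)-t$. Let $\mathcal C$ be the open convex cone $\{D>0\}$.

For complex $z$ we have $(\rho+\lambda z)^+=\rho+\lambda\operatorname{Re}z+O(\lambda^2)$. Moreover $|A_i(x)|\le A_i(x^+)$. By Proposition 1.5 and Montel's theorem, every sequence $\lambda\to0$ has a subsequence along which $A^\lambda$ converges locally uniformly on $\mathcal C+\mathrm i\mathbb R^d$. Each such limit $B$ satisfies
$$
\partial_iB_i=\prod_jB_j,\qquad |B_i(z)|\le C\,D(\operatorname{Re}z)^{-\gamma},\qquad B_i\asymp D^{-\gamma}\text{ on }\mathcal C.\tag{6}
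$$

*Step 1: $\mathcal C$ contains $\mathcal O=(-\infty,0]^d\setminus\{0\}$.* By (6), $\partial_j(B_j^{1-d})\le-c<0$ on $\mathcal C$. Hence $D(z-e_j)\asymp B_j(z-e_j)^{1-d}\ge c$ for $z\in\mathcal C$. Letting $z\to0$ gives $D(-e_j)>0$, and superadditivity gives the claim.

*Step 2: $D$ is linear.* By Step 1, the points of $\rho+\mathcal O$ near $\rho$ lie in $\Omega$. Fix an index $l$, and define
$$
\kappa=\limsup_{x\to\rho,\ x\in\rho+\mathcal O}\ \max_i\frac{x_l\,\partial_lA_i(x)}{EA_i(x)}\in[0,1],\qquad v=\kappa\rho-\rho_le_l .
$$
Choose points $\rho+\lambda_kz^k$ realising this upper limit, with $z^k\in\mathcal O$ and $\|z^k\|=1$. After extracting a subsequence, the maximum is attained at a fixed index $i_0$, the points $z^k$ tend to some $z^0\in\mathcal O$, and $A^{\lambda_k}$ tends to some $B$. Put $g_i=v\cdot\nabla B_i$. Then
$$
g_i(z)=\lim_k\lambda_k^{\gamma+1}\,(\kappa EA_i-x_l\partial_lA_i)(\rho+\lambda_kz).
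$$
By the choice of $\kappa$, we have $g_i\ge0$ on $\mathcal O$ and $g_{i_0}(z^0)=0$. Differentiating (6) gives
$$
\partial_ig_i=\sum_jg_j\prod_{j'\ne j}B_{j'}\ \ge0\quad\text{on }\mathcal O.\tag{7}
$$

Suppose that $g_i(z)=0$ with $z\in\mathcal O$. Being non-negative and non-decreasing in $z_i$, the function $g_i$ vanishes on the half-line $z-[0,\infty)e_i$. So does $\partial_ig_i$, and by (7) so do all the $g_j$. Starting from $z^0$ and using each direction in turn, we find that all the $g_j$ vanish on $z^0+\mathcal O$. By analyticity they vanish on $\mathcal C$.

Thus $B$ is constant on the interval $\mathcal C\cap(z^0+\mathbb Rv)$. By (6), $D$ is bounded away from $0$ on this interval, which must then be the whole line. Homogeneity gives $D(\pm v)\ge0$, and superadditivity then gives $D(z+tv)=D(z)$ for all $z$ and $t$. Consequently
$$
D(z+t\rho_le_l)=D(z+t\kappa\rho)=D(z)-\kappa t .
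$$
As $l$ is arbitrary, $D(z)=-\nu\cdot z$ for some $\nu$. By Step 1, all the $\nu_l$ are positive.

*Step 3: the limit is unique.* Any limit $B$ is now defined on $\mathcal H$, and is bounded on each complex hyperplane $\nu\cdot z=\zeta$. By Liouville's theorem, $\nu_iB_i=\beta_i(\nu\cdot z)$ for some functions $\beta_i$. By (6), the $\beta_i$ have the same derivative and tend to $0$ at $-\infty$. So they are all equal to one function $\beta$, which satisfies $\beta'=\beta^d/\prod\nu_j$ and $\beta(0^-)=+\infty$. Solving this equation gives (5). ∎

**Remark 2.3.** On a line parallel to $e_j$, the function $\delta$ is non-increasing and has a negative derivative at each zero. Such a line therefore meets $\Sigma$ at most once, and $\rho-te_j\in\Omega$ for $0<t<\rho_j$.

### 2.2. A regular system of differential equations

We need a quantitative form of the Cauchy–Kovalevskaya theorem, obtained by the usual method of majorants. Here $\tau\in\mathbb C$ and $y\in\mathbb C^{d-1}$.

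**Lemma 2.4.** *Given $M\ge1$ and $r>0$, there is $\varepsilon\in(0,1)$ with the following property. Let $V^0\in\mathbb C^M$. Let $F_0$ be a vector and $F_1,\dots,F_{d-1}$ be matrices, with entries holomorphic and bounded by $\varepsilon$ on $\{|\tau|<3,\ \|V-V^0\|<2r\}$. Let $V(\tau,y)$ be a holomorphic solution, near $\{0\}\times\{\|y\|<1\}$, of*
$$
\partial_\tau V=F_0(\tau,V)+\sum_jF_j(\tau,V)\,\partial_{y_j}V,\qquad\text{with }\|V(0,y)-V^0\|<r .
$$
*Then the Taylor series of $V$ at the origin converges on $\{|\tau|<2,\ \|y\|<\varepsilon\}$, and $\|V-V^0\|<2r$ there.*

*Proof.* Put $W=V-V(0,0)$ and $Y=\sum y_j$. By Cauchy's inequalities, the components of $W(0,y)$ are majorised by $2rY/(1-Y)$. The entries of the $F_j$ are majorised by $\varepsilon(1-\tau/3)^{-1}(1-\sum W_k/r)^{-1}$. Let $G(\sigma,Y)$ be the solution, holomorphic near the origin by the Cauchy–Kovalevskaya theorem, of
$$
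\partial_\sigma G=\frac{1+M(d-1)\,\partial_YG}{1-MG/r},\qquad G(0,Y)=\frac{2rY}{1-Y}.
$$
It does not depend on $\varepsilon$, and $G(0,0)=0$. By induction on the degree in $\tau$, each $W_k$ is majorised by $G(-3\varepsilon\log(1-\tau/3),Y)$. For $|\tau|<2$ and $\|y\|<\varepsilon$, both arguments of $G$ are $O(\varepsilon)$. For small $\varepsilon$, this majorant therefore converges and is less than $r$. ∎

*Proof of Theorem 2.1(a) and of the analyticity of $\Lambda$.* If $d=2$, then $L_i=x_i-\log Q$ by (1), where $Q=1-(e^{x_1}-1)(e^{x_2}-1)$. Since $Q(e^{\delta(x)}x)=0$ and $EQ<0$, the function $\delta$ is analytic, and $Q/\delta$ is analytic and positive near $\rho$. This gives (4). We now assume $d\ge3$.

*Step 1: a change of variables.* Write $z=(y,z_d)$ and $\mu_i=\nu_i/\nu_d$. For the limit $B$ in (5), the equation $B_d=1/u$ has, for $u$ near $1$, the simple root
$$
z_d=T^0(u,y)=-\sum_{i<d}\mu_iy_i-\gamma\,\mu_1\cdots\mu_{d-1}\,u^{d-1}.
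$$
Fix a small $\eta>0$, and let $R>0$ be chosen below. By (5) and Rouché's theorem, for small $\lambda$ there is a holomorphic function $T$ on $\{|u-1|<\eta,\ \|y\|<2R\}$ such that $A_d^\lambda(y,T(u,y))=1/u$. It is real at real points, and tends uniformly to $T^0$ as $\lambda\to0$.

Let $b_i(u,y)=A_i^\lambda(y,T(u,y))$ and $P=b_1\cdots b_d$. For $i<d$, set
$$
p_i=-\partial_{y_i}T,\qquad w_i=p_ib_i-\frac1u,\qquad q_i=\frac{p_i}{1+uw_i}=\frac1{ub_i}.
$$
As $\lambda\to0$, the pair $(p,w)$ tends to $(\mu,0)$ uniformly on $\{u=1,\ \|y\|\le R\}$. By the chain rule, the equations $\partial_iA_i^\lambda=\prod_j A_j^\lambda$ become
$$
-u^{-2}=P\,\partial_uT,\qquad p_i\,\partial_ub_i+\partial_uT\;\partial_{y_i}b_i=P\,\partial_uT\quad(i<d).
$$
The first one reads
$$
\partial_uT=-u^{d-2}\,q_1\cdots q_{d-1}.\tag{8}
$$
Since $\partial_up_i=-\partial_{y_i}\partial_uT$, the others give $\partial_uw_i=-\partial_{y_i}(b_i\,\partial_uT)$. We obtain a closed system for $(p,w)$:
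$$
\partial_up_i=u^{d-2}\,\partial_{y_i}\prod_{j<d}q_j,\qquad \partial_uw_i=u^{d-3}\,\partial_{y_i}\prod_{j<d,\ j\ne i}q_j.\tag{9}
$$
Because $d\ge3$, this system is regular at $u=0$.

*Step 2: continuation to $u=0$.* Take $V^0=(\mu,0)$ and $r=\min(1,\mu_1,\dots,\mu_{d-1})/20$. In the variables $\tau=u-1$ and $y/R$, the system (9) has the form of Lemma 2.4, with $F_0=0$ and $F_j=O(1/R)$. We fix $R$ large, and then $\lambda$ small, so that the lemma applies.

Thus $(p,w)$ extends to $\{|u-1|<2,\ \|y\|<\varepsilon R\}$, and so does $T$ by (8). At real points these functions are real. The bound $\|V-V^0\|<2r$ shows that $p_i$ and $q_i$ are positive there.

*Step 3: identification of $\Sigma$.* Fix a real $y$ with $\|y\|<\varepsilon R$, and let $x(u)=\rho+\lambda(y,T(u,y))$. We have $x(1)\in\Omega$. By (8), the last coordinate of $x(u)$ increases as $u$ decreases from $1$ to $0$. As long as $u>0$ and $x(u)$ remains in $\Omega$, analytic continuation gives
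$$
A_i(x(u))=\frac{\lambda^{-\gamma}}{u\,q_i(u,y)}\qquad(1\le i\le d,\ q_d:=1).\tag{10}
$$
By Proposition 1.5, $\delta(x(u))\asymp u^{d-1}$ on this interval. Hence $x(u)\in\Omega$ for all $u\in(0,1]$, and $x(0)\in\Sigma$.

By Remark 2.3, $T(0,0)=0$, and the points $x(0)$ describe all of $\Sigma$ near $\rho$ as $y$ varies. So $\Sigma$ is locally an analytic graph $x_d=\psi(x')$, where $x'=(x_1,\dots,x_{d-1})$ and $\partial_i\psi=-p_i(0,y)<0$. The continuous function $\delta$ solves $e^\delta x_d-\psi(e^\delta x')=0$, and the left-hand side has a positive derivative in $\delta$. Hence $\delta$ is analytic near $\rho$, and $\delta/(\psi(x')-x_d)$ is analytic and positive there. As $\rho$ is arbitrary and $\Lambda(s+t\mathbf 1)=\Lambda(s)+t$, the function $\Lambda$ is analytic everywhere.

*Step 4: return to the variable $x$.* Each $x\in\Omega$ near $\rho$ corresponds to a unique pair $(u,y)$ near $(0,0)$ with $u>0$. By (8) and Step 3, $\delta(x)=u^{d-1}Q(u,y)$, where $Q$ is holomorphic and $Q(0,0)>0$. Inverting $\delta^\gamma=uQ^\gamma$ gives $u=\delta^\gamma U(y,\delta^\gamma)$, where $U$ is holomorphic and $U(0,0)>0$. Substituting in (10) and taking logarithms gives (4).

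Finally, for every $d\ge2$ we have $\nu_i=\theta_i/\rho_i$, so (5) gives $h_i(\rho,0)=\log c_i$. ∎

### 2.3. The other points of the torus

*Proof of Theorem 2.1(b).* Write $x^*=\omega\rho$, with all $|\omega_i|=1$, and choose $j$ with $\omega_j\ne1$. Since $x_j\ll L_j$, we have
$$
|A_j(x)|\le e^{\operatorname{Re}x_j-|x_j|}A_j(x^+)\le(1-\eta)A_j(x^+)
$$
for some $\eta>0$, whenever $x_j$ is near $x_j^*$. For $i\ne j$, the coordinate $x_j$ is constant in the integral defining $L_i$. Hence $|L_i(x)|\le(1-\eta)L_i(x^+)$, and
$$
|A_i(x)|\le A_i(x^+)^{1-\eta}\qquad(i\ne j,\ x\in\mathcal D\text{ near }x^*).\tag{11}
$$

Let $\tilde A_i^\lambda(z)=\lambda^\gamma A_i(\omega(\rho+\lambda z))$, so that $\partial_i\tilde A_i^\lambda=\omega_i\prod_l\tilde A_l^\lambda$. As $\lambda\to0$, these functions are locally bounded on $\mathcal H$, and each limit $\tilde B$ satisfies the upper bound in (6). Step 3 of Proposition 2.2 shows that $\nu_i\tilde B_i/\omega_i$ does not depend on $i$. By (11), it vanishes for $i\ne j$. Therefore $\tilde A^\lambda\to0$ locally uniformly on $\mathcal H$.

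Put $V=R\tilde A^\lambda$, $\tau=1+\nu\cdot z$ and $y=(z_1,\dots,z_{d-1})/R$. Then
$$
\nu_i\,\partial_\tau V_i=R^{1-d}\omega_i\,V_1\cdots V_d-R^{-1}\partial_{y_i}V_i,
$$
the last term being absent for $i=d$. Lemma 2.4 applies with $V^0=0$ and $r=1$, if we take $R$ large and then $\lambda$ small. It extends $V$ to a neighbourhood of the segment $\{0\le\tau\le1,\ y=0\}$. By Remark 2.3, this segment corresponds to points of $\mathcal D$, except for its end $x^*$. So the $A_i$ extend to a ball around $x^*$.

To extend $L_i$, integrate $\prod_{l\ne i}A_l$ in the variable $x_i$, starting from $(1-t)x_i^*$ with $t>0$ small. By Remark 2.3, the starting point is in $\mathcal D$ when $x$ is near $x^*$. ∎

### 2.4. Curvature of the critical hypersurface

*Proof of Theorem 2.1(c).* We know that $\theta_i=\nu_i\rho_i>0$, and $|\theta|=1$ because $\Lambda(s+t\mathbf 1)=\Lambda(s)+t$. The full Hessian of $\Lambda$ at $\log\rho$ is positive semi-definite, and its kernel contains $\mathbf 1$.

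Suppose that this kernel is larger than $\mathbb R\mathbf 1$. It then contains some $v\ne0$ with $\theta\cdot v=0$. Let $X=\sum v_lx_l\partial_l$. We have $X\delta=X^2\delta=0$ on the whole ray through $\rho$. By (a), $X^2L_i$ stays bounded as $x\to\rho$ along this ray.

Now choose $j$ with $v_j\ne0$, and $i\ne j$. By Lemma 1.2, $e^{-x_j}A_j$ has non-negative coefficients, and hence so has $e^{-x_j}L_i$. The logarithm of such a series is convex in $\log x$, so $X^2\log L_i\ge v_j^2x_j$. It follows that
$$
X^2L_i\ge L_i\,X^2\log L_i\ge v_j^2\,x_j\,L_i\longrightarrow\infty,
$$
a contradiction. So the kernel is $\mathbb R\mathbf 1$, and $H$ is positive definite.

Thus $\Lambda$ is strictly convex modulo $\mathbf 1$, and $\rho\mapsto\theta$ is an injective local analytic diffeomorphism. For surjectivity, let $\theta\in\Delta$ and $x\in\Sigma$. By (3), for each $i$,
$$
x^\theta\le x_i^{\theta_i}(e^{x_i}-1)^{\theta_i-1},
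$$
and the right-hand side tends to $0$ as $x_i\to\infty$. The sets $\{x\in\Sigma:x^\theta\ge c\}$ with $c>0$ are therefore compact, and $x^\theta$ has a maximum on $\Sigma$, at some point $\rho$. The function $\theta\cdot s-\Lambda(s)$ is invariant under translation along $\mathbf 1$, so it is maximal at $s=\log\rho$. Hence $\nabla\Lambda(\log\rho)=\theta$. ∎

**Remark 2.5.** On every positive ray, $N$ has a singularity of order $d/(d-1)$. For $d\ge3$ this is a branch point. So, in contrast with (1), $N$ is not a quotient of entire functions.

## 3. Enumeration

### 3.1. The asymptotic formula

**Theorem 3.1.** *Let $d\ge2$ and $\gamma=1/(d-1)$. For $n$ with positive entries, let $m=|n|$, and let $\rho$ be the unique point of $\Sigma$ such that $\nabla\Lambda(\log\rho)=n/m$. With $c_i$ and $H$ as in Theorem 2.1,*
$$
a_\alpha(n)=\frac{c_1^{\alpha_1}\cdots c_d^{\alpha_d}}{\Gamma(\gamma|\alpha|)\,\sqrt{(2\pi)^{d-1}\det H}}\;\frac{n!}{\rho^{n}}\;m^{\gamma|\alpha|-\frac{d+1}2}\,\bigl(1+O(m^{-\gamma})\bigr).
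$$
*The estimate is uniform for $n/m$ in a compact subset of $\Delta$ and $\alpha$ in a compact subset of $(0,\infty)^d$.*

The passage from Theorem 2.1 to coefficients follows a known scheme; compare Gao and Richmond [10]. We use two classical estimates. Both are uniform when their hypotheses hold uniformly and the parameters stay in compact sets.

- **Transfer** [9, Theorems VI.1 and VI.3]. Let $b>0$ and $0<\gamma\le1$. If $f$ is holomorphic on $\{|\zeta|<1+\eta\}\setminus[1,\infty)$ and equals $(1-\zeta)^{-b}(g+O(|1-\zeta|^\gamma))$ there, then $[\zeta^m]f=m^{b-1}(g/\Gamma(b)+O(m^{-\gamma}))$.
- **Saddle point** [11, Theorem 7.7.5]. Let $g$ and $\Phi$ be analytic near $\{\|\varphi\|\le\eta\}\subset\mathbb R^{d-1}$. Assume that $\Phi=-\frac12\varphi^{\mathsf T}H\varphi+O(\|\varphi\|^3)$ with $H$ positive definite, and that $\operatorname{Re}\Phi\le-c\|\varphi\|^2$ with $c>0$. Then $\int ge^{m\Phi}d\varphi=(2\pi/m)^{(d-1)/2}(\det H)^{-1/2}(g(0)+O(1/m))$.

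*Proof.* By Theorem 2.1(c) and compactness, we may assume that $\rho$ lies in a small neighbourhood of a fixed $\rho^0\in\Sigma$. Put $s=\log\rho$. For $\varphi\in[-\pi,\pi]^{d-1}\times\{0\}$, let $f_\varphi(t)=N^{(\alpha)}(t\rho e^{\mathrm i\varphi})$. Then
$$
\frac{a_\alpha(n)\rho^n}{n!}=\frac1{(2\pi)^{d-1}}\int e^{-\mathrm in\cdot\varphi}\,[t^m]f_\varphi(t)\,d\varphi.\tag{12}
$$

Since $H$ is positive definite, Taylor's formula gives
$$
\operatorname{Re}\Lambda(s'+\mathrm i\varphi)\le\Lambda(s')-c\|\varphi\|^2\tag{13}
$$
for real $s'$ near $\log\rho^0$ and small $\varphi$ with $\varphi_d=0$. Adding an imaginary multiple of $\mathbf 1$ does not change $\operatorname{Re}\Lambda$. So $\operatorname{Re}\delta>0$ on the intersection of $\mathcal D$ with a ball around $\rho^0$. By analytic continuation, (4) holds on this intersection, with principal branches.

*Small $\varphi$.* Let $\zeta=te^{\Lambda(s+\mathrm i\varphi)}$ and $x_\varphi=e^{-\Lambda(s+\mathrm i\varphi)}\rho e^{\mathrm i\varphi}$. Then $f_\varphi(t)=N^{(\alpha)}(\zeta x_\varphi)$, and $\delta(\zeta x_\varphi)=-\log\zeta$. For $\|\varphi\|\le\eta$ with $\eta$ small, the point $x_\varphi$ is close to $\rho^0$. We continue this function of $\zeta$ on two regions.

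On a slit disc $\{|\zeta-1|<2\eta_1\}\setminus[1,\infty)$, we use the right-hand side of (4). By Theorem 2.1(b), $N^{(\alpha)}$ is also holomorphic near the compact set $\{\zeta\rho^0:|\zeta|\le1,\ |\zeta-1|\ge\eta_1\}$. If $x_\varphi$ is close enough to $\rho^0$, this covers the region $\{|\zeta|<1+\eta_2,\ |\zeta-1|>\eta_1\}$ for some fixed $\eta_2\in(0,\eta_1)$. The two continuations agree on their overlap, which is connected and contains points with $\zeta x_\varphi\in\mathcal D$.

The transfer estimate therefore gives
$$
[t^m]f_\varphi=e^{m\Lambda(s+\mathrm i\varphi)}\,m^{\gamma|\alpha|-1}\Bigl(\frac{g(\varphi)}{\Gamma(\gamma|\alpha|)}+O(m^{-\gamma})\Bigr),\qquad g(\varphi)=\exp\sum_i\alpha_ih_i(x_\varphi,0).
$$
Here $g(0)=\prod c_i^{\alpha_i}$, by Theorem 2.1(a) at the point $\rho$.

We have $\Lambda(s)=0$ and $\nabla\Lambda(s)=n/m$. With (13), this shows that $\Phi(\varphi)=\Lambda(s+\mathrm i\varphi)-\mathrm in\cdot\varphi/m$ satisfies the saddle point hypotheses. It also gives $\int|e^{m\Phi}|\,d\varphi=O(m^{-(d-1)/2})$, which controls the error term. The contribution of $\|\varphi\|\le\eta$ to (12) is thus
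$$
\frac{m^{\gamma|\alpha|-1}}{\sqrt{(2\pi m)^{d-1}\det H}}\Bigl(\frac{\prod c_i^{\alpha_i}}{\Gamma(\gamma|\alpha|)}+O(m^{-\gamma})\Bigr).
$$

*The remaining $\varphi$.* Since $\varphi_d=0$, the compact set $\{t\rho^0e^{\mathrm i\varphi}:|t|\le1,\ \|\varphi\|\ge\eta\}$ does not contain $\rho^0$. By Theorem 2.1(b), $N^{(\alpha)}$ is holomorphic near it. After shrinking the neighbourhood of $\rho^0$, the functions $f_\varphi$ with $\|\varphi\|\ge\eta$ are holomorphic and uniformly bounded on a fixed disc of radius greater than $1$. Their contribution to (12) is exponentially small. ∎

**Example 3.2.** Take $n=(p,\dots,p)$. By symmetry $\rho=(r_d,\dots,r_d)$ for some $r_d>0$, and there is $C_d>0$ such that
$$
a(p,\dots,p)\sim C_d\,(p!)^d\,r_d^{-dp}\,p^{\frac d{d-1}-\frac{d+1}2}.
$$
The exponent of $p$ is $1/2$, $-1/2$ and $-7/6$ for $d=2,3,4$. For $d=2$, Equation (1) gives $r_2=\log2$, $c_1=c_2=1/(2\log2)$ and $H=(1-\log2)/4$. Hence
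$$
a(p,p)\sim\frac{(p!)^2}{2(\log2)^{2p+2}}\sqrt{\frac p{\pi(1-\log2)}},
$$
which agrees with [6, Theorem 1.1].

### 3.2. The branches of the root

We conclude with the joint distribution of the statistics $\ell_i$.

**Corollary 3.3.** *Let $T$ be a uniform random NAT of dimension $(d,1)$ and size $n$, where $m=|n|\to\infty$ and $n/m$ stays in a compact subset of $\Delta$. Then*
$$
\Bigl(\frac{\ell_i(T)-\gamma\log m}{\sqrt{\gamma\log m}}\Bigr)_{1\le i\le d}
$$
*converges in distribution to a vector of $d$ independent standard normal variables.*

*Proof.* Fix $\xi\in\mathbb R^d$ and take $\alpha_i=\exp(\xi_i/\sqrt{\gamma\log m})$. By the uniformity in Theorem 3.1,
$$
\mathbb E\prod_i\alpha_i^{\ell_i(T)}=\frac{a_\alpha(n)}{a(n)}\sim m^{\gamma\sum_i(\alpha_i-1)}\sim\exp\Bigl(\sqrt{\gamma\log m}\,\sum_i\xi_i+\frac12\sum_i\xi_i^2\Bigr).
$$
So the moment generating function of the normalised vector tends to $\exp(\frac12\sum\xi_i^2)$ for every $\xi$. ∎
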